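\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CPPM}[1]{\mbox{#1-\textsc{PPM}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Grid}{Grid}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open problem}

\title{Griddings with a cycle: a dichotomy for permutation pattern matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a permutation class $\cC$, the problem \CPPM{$\cC$} asks whether a text from $\cC$ contains a given pattern. We classify this problem for all grid classes in which every component of the gridding matrix has a cycle. The entries of the matrix are arbitrary permutation classes, with no assumption on their width, basis or computability. The problem is always either polynomial or NP-complete. It is polynomial when a bounded number of cuts splits every text into blocks whose order constraints are closed under minimum or under median, and it is NP-complete otherwise. The classification is decidable for finitely based entries, and it takes an explicit form for sum-closed and skew-closed entries.

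Jelínek, Opler and Pekárek had settled two cases: when all the entries are monotone-griddable, and when an entry lying on a cycle is not. Between these cases we find both new hard classes and new tractable ones.
\end{abstract}

\section{Introduction}

In \emph{Permutation Pattern Matching} (PPM), we are given a pattern $\pi$ and a text $\tau$, and we ask whether some subsequence of $\tau$ is ordered in the same way as $\pi$. The problem is NP-complete by a theorem of Bose, Buss and Lubiw~\cite{BBL}. It is fixed-parameter tractable in the length of the pattern~\cite{GM}, and polynomial for patterns of bounded tree-width~\cite{AR,BKM}.

\paragraph*{Restricted instances}
In the problem \CPPM{$\cC$}, both permutations come from a fixed class $\cC$. Here tree-width is not the only source of tractability. The problem is polynomial for $\Av(321)$~\cite{GV,ALLV}, although it is NP-complete if only the pattern is required to avoid $321$, and it is NP-complete for $\Av(4321)$~\cite{JK}. We would like to know which properties of the text make the problem easy.

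\paragraph*{Grid classes}
Grid classes are the main setting in which this question has been studied. A permutation belongs to $\Grid(\cM)$ if its diagram can be cut into rectangular cells whose contents belong to the classes prescribed by the matrix $\cM$. The infinite entries of $\cM$ are the edges of a bipartite graph on its rows and columns. We call a component of this graph \emph{cyclic} if it contains a cycle, and we write $\cM_K$ for the matrix that retains only the entries of a component $K$.

When only the pattern is restricted, Jelínek, Opler and Pekárek~\cite{JOP20} proved a dichotomy for entries of bounded tree-width, in which every cycle causes hardness. When the text is restricted too, cycles are no longer decisive. The same authors~\cite{JOP21} showed that \CPPM{$\Grid(\cM)$} is polynomial if all the entries are monotone-griddable, and NP-complete if an entry on a cycle is not monotone-griddable. This leaves open the matrices in which a complicated entry is connected to a cycle without lying on one. We settle all the cyclic components.

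We call a class \emph{tame} if each of its members can be cut, by a bounded number of lines, into independent blocks whose order relations are closed under minimum or under median. The precise definition is in Section~\ref{sec-prelim}.

\begin{theorem}\label{thm-main}
Let $\cM$ be a gridding matrix whose entries are arbitrary permutation classes. Suppose that $\Grid(\cM_K)$ has bounded tree-width for every acyclic component $K$, if there are any. If $\Grid(\cM_K)$ is tame for every cyclic component $K$, then \CPPM{$\Grid(\cM)$} is solvable in polynomial time. Otherwise it is NP-complete.
\end{theorem}

We do not classify acyclic components of unbounded tree-width. They include the $1\times1$ matrices, and so classifying all of them would mean classifying all permutation classes.

The dichotomy is decidable for finitely based entries (Corollary~\ref{cor-decide}). It has a short explicit form when each entry is sum-closed or skew-closed, as every class $\Av(\sigma)$ is (Corollary~\ref{cor-explicit}). For example, consider the matrix
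\[
\begin{pmatrix}\cD&\emptyset\\ \Av(21)&\Av(21)\\ \Av(21)&\cA\end{pmatrix},
\qquad \cA\in\{\Av(21),\Av(12)\}.
\]
If $\cD$ is the class of layered permutations, the problem is polynomial for both choices of $\cA$. If $\cD=\Av(132)$, it is NP-complete for both. If $\cD$ is the sum closure of $231$, it is polynomial for $\cA=\Av(21)$ and NP-complete for $\cA=\Av(12)$. None of these tractable classes is monotone-griddable or has bounded tree-width.

Our algorithm extends the use of the median by Guillemot and Marx~\cite{GM}, and the use of least embeddings in~\cite{GV,ALLV}. Minimum, maximum and median correspond to the Horn, dual Horn and bijunctive cases of Schaefer's theorem~\cite{Schaefer}. Jonsson, Lagerkvist, de Vlas and Wahlström~\cite{JLVW} showed that they also govern constraint languages closed under monotone maps. In those settings, constraints may be imposed on any variables. In ours, the whole instance must be a pair of permutations from the class, and most of the work goes into showing that a single cycle gives enough freedom for a reduction.

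\section{Preliminaries}\label{sec-prelim}

We regard a permutation as a finite set of points in the plane with no repeated coordinate, up to bijections preserving the order on both axes. An \emph{embedding} is an injection preserving both orders, and a \emph{class} is a set of permutations closed under deleting points. A class is \emph{sum-closed} or \emph{skew-closed} if it is closed under the direct sum $\oplus$ or the skew sum $\ominus$, respectively. We write $\oplus\pi$ and $\ominus\pi$ for the smallest such classes containing $\pi$. The \emph{Fibonacci classes} are $\oplus21$ and $\ominus12$. A permutation is \emph{layered} if it is a direct sum of decreasing permutations, called its layers; equivalently, it avoids $231$ and $312$. Reverses of layered permutations are \emph{co-layered}.

A \emph{direction} of an interval of an axis is one of its two natural orders. A set of points in the product of two directed intervals is \emph{rising} if the two directions order it in the same way, and \emph{falling} if they order it in opposite ways. The \emph{span} of a finite set of numbers is the least closed interval containing it. A \emph{$d$-interval} is a union of at most $d$ closed intervals of a line. We apply the next theorem with the two axes placed side by side on one line.

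\begin{theorem}[Alon~\cite{Alon}]\label{thm-pierce}
If a finite family of $d$-intervals has no $k+1$ pairwise disjoint members, then some set of at most $2d^2k$ points meets all its members.
\end{theorem}

\subsection{Grid classes}

A \emph{gridding} of a permutation is a finite set of horizontal and vertical \emph{cuts} that avoid its points. Its rows and columns are called \emph{strips}. We identify a column with an interval of the $x$-axis and a row with an interval of the $y$-axis. A \emph{cell} is the set of points in a given row and column. For a matrix $\cM$ of classes, an \emph{$\cM$-gridding} is a gridding in which each nonempty cell belongs to the corresponding entry, and $\Grid(\cM)$ is the class of permutations having one. A class is \emph{monotone-griddable} if it lies in a grid class whose entries are $\Av(21)$, $\Av(12)$ or empty.

\begin{theorem}[Huczynska and Vatter~\cite{HV}]\label{thm-HV}
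A class fails to be monotone-griddable exactly when it contains one of the two Fibonacci classes.
\end{theorem}

The \emph{strip graph} of $\cM$ has the rows and columns as vertices and the infinite entries as edges. Components and cycles always refer to this graph, and we ignore its isolated vertices. In a cyclic component, a strip is \emph{private} if it has degree one, and \emph{public} otherwise. An entry is a \emph{leaf} if it lies in a private strip, and \emph{inner} otherwise. For a point of a leaf cell, its coordinate in the public strip is its \emph{position}, and its coordinate in the private strip is its \emph{level}.

Consider now any gridded permutation. Join two nonempty cells if they share a strip, and call the resulting components \emph{blocks}. For cells $c,d$, possibly equal, and one of the four open quadrants $\Omega$ at the origin, put
\[
R(c,d,\Omega)=\{(p,q)\in c\times d \mid q-p\in\Omega\}.
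\]
A block is \emph{min-closed} if each of its cells can be ordered by one of the coordinates, in one of the two directions, so that the following holds: whenever a relation $R(c,d,\Omega)$ of the block contains $(p,q)$ and $(p',q')$, it contains $(\min(p,p'),\min(q,q'))$. A \emph{median-closed} block is defined in the same way, with three pairs and the median. A gridding is \emph{tame} if each block is min-closed or median-closed. Let $g(\tau)$ be the least number of cuts in a tame gridding of $\tau$. A class is \emph{tame} if $g$ is bounded on it.

\begin{observation}\label{obs-tame}
A tame gridding stays tame when cuts are added or points are deleted. Deleting one point decreases $g$ by at most four.
\end{observation}

Indeed, both operations return one of their arguments, so closure passes to subsets. Moreover, four cuts \emph{isolate} a point, making it a block of its own.

\subsection{Pattern matching complexity}

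An instance of \CPPM{$\cC$} is a pair $\pi,\tau$, promised to lie in $\cC$, and the question is whether $\pi$ embeds in $\tau$. Our reductions are deterministic many-one reductions that keep the promise. The \emph{tree-width} of a permutation is that of the graph joining two points when they are consecutive on one of the axes. We use three known results.

\begin{theorem}[Jelínek, Opler and Pekárek~\cite{JOP21}]\label{thm-JOP}
If an entry lying on a cycle of the strip graph of $\cM$ is not monotone-griddable, then \CPPM{$\Grid(\cM)$} is NP-complete.
\end{theorem}

This is stated in~\cite{JOP21} for proper-turning cycles of the cell graph. We obtain such a cycle by emptying all the entries outside the given one.

\begin{theorem}[de Berg and Khosravi~\cite{dBK}]\label{thm-sat}
Satisfiability is NP-complete for formulas given with a crossing-free drawing of the following kind. The variables are disjoint segments of a horizontal line. Each clause is a horizontal segment joined by vertical legs to at most three variables. The clauses above the line have only positive literals, and those below it have only negative literals.
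\end{theorem}

\begin{theorem}[\cite{JC,JCC}]\label{thm-csp}
Consider binary constraint satisfaction instances over explicitly given finite ordered domains. If all the relations are closed under minimum, or all are closed under median, then satisfiability can be decided in polynomial time.
\end{theorem}

\section{Hardness of PPM}

\begin{theorem}\label{thm-hard}
If $\cM$ has a cyclic component $K$ such that $\Grid(\cM_K)$ is not tame, then \CPPM{$\Grid(\cM)$} is NP-complete.
\end{theorem}

\subsection{Overview of the proof}

The reduction in~\cite{JOP21} sends all its signals through many Fibonacci cells, where they can be permuted. We cannot do that, because our cycle may be entirely monotone. We therefore use the cycle only to carry non-crossing implications. Two small gadgets outside the cycle do the rest: a \emph{source} expresses $a\vee b$, and a \emph{gate} expresses $a\wedge b\Rightarrow c$.

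In Subsections~\ref{ssec-red} and~\ref{ssec-correct} we show that a long monotone path with sources and gates attached to it gives hardness. In Subsection~\ref{ssec-spiral} we obtain such a path by winding around the cycle, as in~\cite{JOP20}, and we connect it to gadgets located anywhere in the component. In Subsection~\ref{ssec-find} we find the gadgets. Failures of closure are caused by configurations of bounded size. Either a few cuts destroy all these configurations, or there are many disjoint ones. In the latter case, failures of the median yield gates and failures of the minimum yield sources. This way of bounding the number of cuts follows~\cite{HV,Vatter}.

\subsection{Details of the reduction}\label{ssec-red}

\subsubsection{Gadgets and layouts}

A \emph{gadget} is a finite set of points, consisting of \emph{ports} and possibly some \emph{hidden} points. One of the coordinates is called position and the other level. We may choose the direction in which levels are read. In order of position, the ports are $p_0,p_1,q_0,q_1$, possibly followed by $q_2$. A pair $(p_i,q_j)$ is \emph{admissible} if $p_i$ has a lower level than $q_j$ and, in case the gadget has hidden points, one of them has its level between the two.
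\begin{itemize}
\item A \emph{source} has four ports, and all the pairs except $(p_0,q_0)$ are admissible.
\item A \emph{gate} has five ports, and all the pairs except $(p_1,q_1)$ are admissible.
\end{itemize}
For instance, $3124$ is a source and $13425$ is a gate. By reversing the levels, we see that $2431$ is a source too.

\begin{observation}\label{obs-reverse}
If we delete $q_2$ from a gate and reverse the direction of positions, we obtain a source.
\end{observation}

Indeed, the ports now come in the order $q_1,q_0,p_1,p_0$, and we read the levels in the opposite direction.

A \emph{layout} consists of a tree and a set of gadgets. The vertices of the tree, called \emph{lanes}, are directed open intervals of the axes. Each edge, called a \emph{link}, joins lanes on different axes, and so it determines a rectangle. Each gadget is attached to a lane, which contains the positions of its ports and orders them by its direction. The levels of the gadget lie in an interval reserved for it, and the positions of its hidden points lie in another reserved interval. All the lanes and reserved intervals on the same axis are disjoint.

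A \emph{filling} is a permutation formed by the gadgets together with a finite rising set in each link. A layout lies \emph{in $\cC$} if all its fillings belong to $\cC$. It has \emph{order $L$} if the following two conditions hold.
\begin{itemize}
\item The tree is the union of a path, the \emph{spine}, and $2L$ disjoint paths, the \emph{branches}. A branch meets the spine only in its first vertex, which is an interior vertex of the spine. It may consist of that vertex alone.
\item The gadgets are attached to the last vertices of the branches, one to each. Along the spine, the first $L$ branches carry sources and the others carry gates.
\end{itemize}

\begin{proposition}\label{pro-layout}
If a layout of order $L$ in $\cC$ can be computed in time polynomial in $L$, then \CPPM{$\cC$} is NP-complete.
\end{proposition}

\subsubsection{Programs}

A \emph{program} acts on an ordered list of Boolean \emph{wires}, which is empty at the start and at the end. It first performs \emph{source} operations, each inserting two adjacent wires at a specified place. It then performs operations of four other kinds: \emph{duplicate} a wire into two adjacent wires, \emph{conjoin} two adjacent wires into one, \emph{drop} a wire, or \emph{test} a wire and remove it. The program is \emph{satisfiable} if the inserted wires can be given values, with at least one true in each pair, so that all the tested wires evaluate to false.

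\begin{lemma}\label{lem-program}
Satisfiability of programs is NP-hard.
\end{lemma}
\begin{proof}
Take a formula as in Theorem~\ref{thm-sat}, with variables $x_1,\dots,x_n$ from left to right. Using $n$ nested sources, create the list $y_n,\dots,y_1,x_1,\dots,x_n$, where $y_i$ and $x_i$ are inserted together.

Process the negative clauses on the wires $x_i$, in order of increasing distance from the line. A variable strictly between the outer variables of the current clause occurs in no later negative clause, since the drawing has no crossings. Drop the wires of those such variables that are not in the clause, and duplicate the wires of the outer variables. We now have consecutive wires for the variables of the clause, and none of these wires is needed later. Conjoin them and test the result. Process the positive clauses in the same way on the wires $y_i$, and drop what remains.

A satisfying assignment passes all the tests if we put $y_i=\neg x_i$. Conversely, if all the tests pass, then each negative clause has a false $x_i$. Each positive clause has a false $y_i$, and therefore a true $x_i$.
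\end{proof}

\subsubsection{Constructing the instance}

Given a program, take a layout in $\cC$ whose order is twice the number of operations. Assign the operations, in order, to odd-numbered branches, so that exactly the source operations get branches with sources. An operation takes place in the lane where its branch meets the spine. No two of these lanes are adjacent. Retain the branch and its gadget only for sources and conjunctions, and discard all the other branches, apart from their spine vertices.

Each link receives an ordered list of \emph{items}, which are \emph{variables} and \emph{markers}. A variable $v$ gives one point of the pattern, and two points $v^0,v^1$ of the text that are consecutive in the link. A marker gives one point of each permutation. The text contains every retained gadget. For each such gadget, the pattern contains an admissible pair $P,Q$ and, if there are hidden points, a hidden point $H$ with level between them.

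It remains to specify the order of points in each lane. This order is a concatenation of \emph{strings} from the table below, where $W$ is a marker. The pattern and the text use the same sequence of strings.
\[
\begin{array}{l|l|l}
\text{string}&\text{pattern}&\text{text}\\ \hline
\text{single}& v\quad\text{or}\quad W& v^0\,v^1\quad\text{or}\quad W\\
\text{copy}& u\,v& u^0\,v^0\,u^1\,v^1\\
\text{duplicate}& u\,v\,t\,w& u^0\,v^0\,u^1\,t^0\,v^1\,w^0\,t^1\,w^1\\
\text{test}& v\,W& v^0\,W\,v^1\\
\text{source}& P\,a\,W\,Q\,b& p_0\,a^0\,p_1\,a^1\,W\,q_0\,b^0\,q_1\,b^1\\
\text{gate}& a\,P\,W\,b\,Q\,c& a^0\,p_0\,a^1\,p_1\,W\,b^0\,q_0\,b^1\,q_1\,c^0\,q_2\,c^1
\end{array}
\]

A spine link has one variable for each wire present at that moment, in the order of the list. Consider a spine lane with incoming link $e$ and outgoing link $e'$. Its strings follow the order of the wires. A wire not involved in an operation gives a copy string with $u\in e$ and $v\in e'$. The operations are represented as follows.
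\begin{itemize}
\item A dropped wire gives a single string.
\item A tested wire gives a test string with $v\in e$ and $W\in e'$.
\item A duplicated wire gives a duplicate string with input $u\in e$, outputs $v,w\in e'$, and an extra variable $t\in e$.
\item A source has outputs $a,b$, and a conjunction has inputs $a,b$ and output $c$. If the branch is a single vertex, we use the source or gate string, with the inputs in $e$, and with the outputs and $W$ in $e'$. Otherwise every link of the branch gets its own variables $a,b$, or $a,b,c$, in this order. The source or gate string is put in the last lane, with $W$ in the last link. Copy strings carry the inputs from $e$ along the branch, and carry the outputs back to $e'$.
\end{itemize}
So far, each extra item $t$ or $W$ has been placed in just one lane of its link. In the other lane, no string contains two items of that link. We can therefore insert the extra item there as a single string, so that both lanes order the link in the same way.

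Next, each link receives two more markers, its lower and upper \emph{delimiters}. In every lane, the lower delimiters come before all the strings and the upper ones after them, in the same order in both permutations.

Finally, let $N$ be the present size of the text. In both permutations, replace every marker by a tiny rising \emph{run} of $4N+1$ points. These runs play the role of the anchors in~\cite{JK,JOP21}. Let $\pi$ and $\tau$ be the resulting pattern and text. Both are subsets of fillings, so they belong to $\cC$, and both are computed in polynomial time.

\subsection{Correctness}\label{ssec-correct}

We show that the program is satisfiable if and only if $\pi$ embeds in $\tau$. Together with Lemma~\ref{lem-program}, this proves Proposition~\ref{pro-layout}.

\subparagraph{The ``only if'' part.}
Fix satisfying values. Give each variable the value of its wire, and give each extra variable $t$ the value of the duplicated wire. Map a variable $v$ with value $i$ to $v^i$, and map each run to its counterpart. In a source, map $(P,Q)$ to $(p_a,q_b)$. In a gate, map $P$ to $p_a$, and map $Q$ to $q_2$ if $a=b=1$ and to $q_b$ otherwise. These pairs are admissible, so $H$, if present, can be mapped to a hidden point between them. The table shows that the order of every string is preserved. Hence the map preserves the order in every lane and every reserved interval, and it is an embedding.

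\subparagraph{The ``if'' part.}
Let $\phi$ be an embedding. Consider the middle point $m$ of a run in $\pi$. Let $r$ be its rank from the left, and let $r'$ be the rank of the middle point of the corresponding run in $\tau$. The runs come in the same order in both permutations, so $|r-r'|\le N$. Since $|\tau|-|\pi|\le N$, the rank of $\phi(m)$ is between $r$ and $r+N$. Thus $\phi(m)$ belongs to the corresponding run.

For a link $e$, let $m_e^-$ and $m_e^+$ be the middle points of its delimiters in $\pi$. A variable of $e$ lies between them on both axes, so it is mapped into $e$.

Consider the point $P$ of a gadget attached to a lane $\lambda$, and let $e$ be any link at $\lambda$. The point $P$ lies between $m_e^-$ and $m_e^+$ in position but not in level. So $\phi(P)$ has its position in $\lambda$, and it lies between $\phi(m_e^-)$ and $\phi(m_e^+)$ on exactly one axis. The text points of $e$ form a monotone set, so $\phi(P)$ is not one of them. As this holds for every link at $\lambda$, the point $\phi(P)$ is a port of the gadget. The same holds for $\phi(Q)$. The marker $W$ between $P$ and $Q$ forces $\phi(P)=p_i$ and $\phi(Q)=q_j$ for some $i,j$.

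If $H$ is present, its image has level between these two ports, so it belongs to the same gadget. Its position is not between $\phi(m_e^-)$ and $\phi(m_e^+)$, so it is hidden. In all cases, $(p_i,q_j)$ is admissible.

Call a variable $v$ \emph{high} if $\phi(v)$ comes after $v^0$ in its link, that is, at or after $v^1$. The table gives the following implications.
\begin{itemize}
\item In a copy or duplicate string, if a variable is high then so is the next one.
\item A tested variable is not high.
\item In a source, $\phi(P)=p_1$ or $\phi(Q)=q_1$, so $a$ or $b$ is high.
\item In a gate, if $a$ and $b$ are high, then $\phi(P)=p_1$ and $\phi(Q)\ne q_0$. Admissibility gives $\phi(Q)=q_2$, so $c$ is high.
\end{itemize}
Set an inserted wire to true exactly when its variable in the source string is high. By induction, the variables of every true wire are high. All the tested wires are therefore false, and the program is satisfiable. \qed

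\subsection{From cycles to layouts}\label{ssec-spiral}

From now on we work with a sequence $\tau_1,\tau_2,\dots$ of $\cM$-gridded permutations. Every object is chosen in each $\tau_i$, and we suppress the index $i$. We pass to subsequences finitely many times. We may thus assume that each quantity we consider is either \emph{bounded} or \emph{large}, meaning that it tends to infinity. We may also assume that every choice among boundedly many options is the same for all $i$.

A \emph{family} is a large sequence $t_1,t_2,\dots$ of disjoint tuples of points, all of the same bounded length. It is \emph{homogeneous} if the relative order of the points of $t_j$ and $t_k$, and the cells containing them, are the same for all $j<k$. By Ramsey's theorem, every family has a homogeneous subfamily.

Take two members of the tuples of a homogeneous family, and let $a_j,b_j$ be their coordinates on one axis. Both sequences are monotone. If $a_j$ compares with $b_k$ in the same way for $j<k$ as for $j>k$, the sequences lie in disjoint intervals, and we say that they are \emph{apart}. Otherwise the spans of the pairs $\{a_j,b_j\}$ are disjoint and move monotonically, and we say that the sequences \emph{travel together}. Travelling together is an equivalence relation. The span of all the coordinates in one of its classes is a \emph{trace} of the family. Distinct traces are disjoint, and each lies in one strip.

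A \emph{frame} consists of the following data.
\begin{itemize}
\item A cycle $Z=z_0z_1\dots z_{k-1}$ of the strip graph, with a direction of each of its strips and a large monotone set, a \emph{rail}, in each of its cells. All the rails are rising, except possibly the one in $z_{k-1}z_0$. If that one is falling, the frame is \emph{twisted}.
\item Further strips, added one at a time. Each is joined to an earlier strip of the frame by an edge, whose cell is called its \emph{parent cell}.
\item Boundedly many disjoint directed intervals in the strips of the frame, called \emph{zones}. Each strip of $Z$ is a single zone. Each zone of a further strip has a \emph{feeder}. This is a large subset of the parent cell that lies in this zone and in one zone of the earlier strip, and is rising with respect to these two zones.
\end{itemize}

We use three kinds of \emph{devices}. Each is a homogeneous family that avoids the cells of $Z$, with one or two traces designated as \emph{terminals}. A terminal must lie in a zone, and its points must not belong to the parent cell of the strip containing that zone.
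\begin{itemize}
\item A \emph{gate family} consists of gates and avoids all the parent cells. All its points travel together in level. In position, the ports form a terminal and are ordered by the direction of its zone. The hidden points, if there are any, form one other trace.
\item A \emph{source family} is defined in the same way.
\item A \emph{fold} has one of two forms. In the first, it is a family of single points with two terminals, and it is falling with respect to their zones. In the second, it is a family of pairs in one cell. The pairs travel together on one axis and form two terminals on the other. One terminal moves with the direction of its zone, and the other moves against the direction of its zone.
\end{itemize}
A \emph{witness} is a frame with a gate family such that the frame is twisted, or has a source family, or has a fold.

\begin{lemma}\label{lem-witness}
If $\cM$ has a witness, then \CPPM{$\Grid(\cM)$} is NP-complete.
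\end{lemma}
\begin{proof}
We construct the layouts required by Proposition~\ref{pro-layout}. Keep the gate family and, if the frame is not twisted, one source family or one fold. Delete all the points outside these devices and the feeders. In particular, the cells of $Z$ become empty.

\emph{Separating the traces.} Regard the feeders as families of single points. Shrink the devices and feeders so that they are disjoint and equally long. Concatenate their $j$-th tuples for each $j$, and pass to a homogeneous subfamily. Now restrict each device and each feeder to its own large interval of indices, disjoint from the intervals of the others. All their traces become pairwise disjoint. The order of the traces and the order types of the families do not depend on $i$. Thus $\Grid(\cM)$ contains this configuration with any number of tuples in each family, and the configuration has a finite description.

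\emph{Connecting the terminals to $Z$.} We may move the points of one cell within one of its strips, keeping their order, and still have an $\cM$-gridding. Process the further strips in the reverse of the order in which they were added. When a strip $\sigma$ is reached, the \emph{demands} of a zone of $\sigma$ are the terminals in that zone, together with the traces in it of the feeder parts created so far. None of the demands comes from the parent cell of $\sigma$.

Split the feeder of each zone into large consecutive \emph{parts}, one for each demand, and delete it if there is no demand. Move the points of the parent cell within $\sigma$ so that the parts of each feeder are spread over the demands of its zone, in order. The only other trace that this cell can have in $\sigma$ is the common trace of a fold of the second form. We put it in an unoccupied interval, respecting the order of the cell.

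Regard the demands, slightly enlarged, as lanes directed like their zones, and regard the parts as links. Each terminal is now joined by a path of rising links, its \emph{arm}, to a lane in a strip of $Z$, its \emph{foot}. The arms are disjoint. For a gate or source family, retain as many gadgets as we need below. Subdivide each lane of its arm so that the arm becomes a union of parallel branches, one for each gadget.

\emph{Winding around $Z$.} In every strip $z_r$, choose lanes $(r,s)$, where the \emph{slot} $s$ runs over $O(L)$ integers. These lanes have the direction of $z_r$ and follow one another in the order of $s$. Give the feet disjoint intervals of slots, consistently with their order within each strip. If a foot lies in $z_r$, then the lanes $(r,s)$ of its slots are its subdivisions. Choose all the other lanes in unoccupied intervals, and allow a few spare slots at both ends. Link $(r-1,s)$ to $(r,s)$ for $1\le r<k$. Link $(k-1,s)$ to $(0,f(s))$, whenever the latter exists, where $f$ depends on the case.

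Suppose that we kept a source family. Give each foot $L$ slots and put $f(s)=s+1$. The lanes $(r,s)$ form a path, and we take it as the spine, starting at the end nearer to the sources.

Suppose that we kept a fold. Give its two feet one slot each, of different parities. Give the foot of the gates $2L$ slots and put $f(s)=s+2$. The lanes $(r,s)$ form two paths, each meeting $L$ branches with gates. From each foot of the fold, follow its path towards the gates and past them, and discard the rest of that path. Join these two halves through the arms of the fold and the fold itself. A fold of the first form serves as one falling link. A fold of the second form serves as two links sharing a lane, and for either direction of this lane exactly one of them is falling. We get a spine with exactly one falling link. Reverse all the lanes on one side of this link, including those of the branches. All the links are now rising, and by Observation~\ref{obs-reverse} the $L$ gates on that side yield sources.

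Suppose that the frame is twisted. Use the nonzero slots with $|s|\le 2L+1$ and give them all to the foot of the gates. Put $f(s)=-s$ for $s>0$ and $f(s)=1-s$ for $s<0$, and let the links in the cell $z_{k-1}z_0$ be falling. The map $f$ is decreasing, and the spine visits the slots in the order $1,-1,2,-2,\dots$. Reverse all the lanes with negative slots, together with their branches. All the links become rising. Keep the sources obtained in the slots $-1,\dots,-L$ and the gates in the slots $L+1,\dots,2L$.

In each case we obtain a layout of order $L$ in polynomial time. Consider any filling. In a cell of $Z$ it is monotone, of the same type as the rail, and hence it belongs to the entry. In any other cell it is a subpermutation of that cell in a sufficiently long version of the separated configuration. For a fold of the second form, we use here that every interleaving of two sequences occurs inside a long perfect alternation. So the layout lies in $\Grid(\cM)$.
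\end{proof}

\subsection{Finding the gadgets}\label{ssec-find}

One configuration supplies both gadgets at once. In a frame, a \emph{pinned family} is a homogeneous family of triples $(u_j,v_j,h_j)$, avoiding the cells of $Z$ and the parent cells, with the following properties for suitable directions of the axes. The levels satisfy $v_j<h_j<u_j<v_{j+1}$. The positions satisfy $u_j<v_j<u_{j+1}$ and lie in one zone, while the positions of the points $h_j$ are apart from them.

\begin{lemma}\label{lem-pinned}
A frame with a pinned family yields a witness.
\end{lemma}
\begin{proof}
The definition is preserved if we reverse both axes and the indices, and exchange $u$ with $v$. So we may assume that positions are read in the direction of the zone. The ports $u_1,v_1,v_2,u_3$ with hidden points $h_1,h_2$ form a source. The ports $v_0,u_1,u_2,v_2,u_3$ with hidden points $h_1,h_2$ form a gate. In both, the only inadmissible pair is $(u_1,v_2)$. Disjoint groups of four consecutive triples give a source family and a gate family.
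\end{proof}

\begin{lemma}\label{lem-inner}
If an inner entry $\cD$ of a cyclic component is not monotone-griddable, then \CPPM{$\Grid(\cM)$} is NP-complete.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm-JOP}, we may assume that $\cD$ is a bridge of the strip graph. Let $\sigma$ be an end of it whose side contains a cycle $Z$, and let $\sigma'$ be the other end. Since $\cD$ is inner, $\sigma'$ contains another infinite entry $\cE$.

Define $\tau_i$ as follows. Put $i$ monotone points in each cell of $Z$ and of a shortest path from $Z$ to $\sigma$. By Theorem~\ref{thm-HV}, we can put in $\cD$ a direct sum of $i$ copies of $21$ or a skew sum of $i$ copies of $12$. Put $i$ monotone points in $\cE$, one between the two points of each copy in the order of $\sigma'$. The cycle and the path give a frame with one zone in each strip, and the points in $\cD$ and $\cE$ form a pinned family. Apply Lemmas~\ref{lem-pinned} and~\ref{lem-witness}.
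\end{proof}

Lemmas~\ref{lem-witness} and~\ref{lem-inner} reduce Theorem~\ref{thm-hard} to the following statement.

\begin{proposition}\label{pro-structure}
Let $\cM=\cM_K$ for a cyclic component $K$ whose inner entries are all monotone-griddable. If $\Grid(\cM)$ is not tame, then $\cM$ has a witness.
\end{proposition}
\begin{proof}
Take $\cM$-gridded permutations $\tau_i$ for which $g(\tau_i)$ is large. If the cell of an infinite entry has bounded size, replace its content by $i$ monotone points allowed by the entry. By Observation~\ref{obs-tame}, $g(\tau_i)$ remains large. Boundedly many additional cuts divide the inner cells into monotone \emph{pieces}. Whenever we create zones, we also cut at their ends.

\subparagraph{Building the frame.}
Fix a cycle $Z$, and choose a large piece in each of its cells as the rail. Direct the strips one by one so that all the rails but the last are rising. If some choice of rails gives a twisted frame, make that choice. Otherwise all the large pieces in the cells of $Z$ are rising, since exchanging a rail for a falling piece would give a twisted choice.

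Add all the remaining public strips one at a time, through inner entries. We partition each of them into zones. Suppose that $\sigma$ is being joined to an earlier strip $\sigma'$. Every large piece of the parent cell lies in one zone of $\sigma'$, and it \emph{prefers} the direction of $\sigma$ that makes it rising. List the points of these pieces in the order of $\sigma$, and divide the list into maximal stretches with the same preference.

If the number of stretches is large, then two pieces with opposite preferences alternate a large number of times. No cut separates them in $\sigma$, so a cut separates them in $\sigma'$. They yield a fold of the second form. We make $\sigma$ a single zone, directed as one of these pieces prefers, and we take that piece as the feeder.

If the number of stretches is bounded, partition $\sigma$ into zones, each containing exactly one large stretch and directed as that stretch prefers. A large stretch contains a large subset of one piece, which we take as the feeder. After cutting at the ends of the zones, all the large pieces of the parent cell are rising.

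When the frame is complete, a large falling piece in any remaining inner cell yields a fold of the first form. We conclude:
\begin{itemize}
\item[$(*)$] Unless the frame is twisted or has a fold, all but boundedly many points of the inner cells lie in rising pieces.
\end{itemize}
Reversing all the directions at once preserves the frame, its folds, and $(*)$.

\subparagraph{Failures of the median give gates.}
We define two kinds of obstructions inside a leaf cell, and associate a $2$-interval with each.
\begin{itemize}
\item A \emph{mixed set} has at most six points and is neither layered nor co-layered. We take the span of its positions and the span of its levels.
\item A \emph{zigzag} consists of points $q_1,q_2,q_3$, listed by position, and a point $p$ with position outside their span, such that the level of $p$ separates $q_2$ from both $q_1$ and $q_3$. We take the span of the positions of $q_1,q_2,q_3$ and the span of all four levels.
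\end{itemize}
Suppose that the maximum number of disjoint $2$-intervals of this form is bounded. By Theorem~\ref{thm-pierce}, boundedly many points meet them all. Cut immediately before and after each of these points. Then every obstruction has a span that does not fit in one strip. We claim that all the blocks of the refined gridding are median-closed.

Order each piece by either coordinate, and order each refined cell of a leaf by position. We use the fact that inequalities $\alpha_i<\beta_i$ between three pairs of numbers imply the same inequality between their medians. Consider the relations $R(c,d,\Omega)$.

If $c$ and $d$ share no strip, the relation is empty or full. If they are distinct and share a part of a public strip, or if $c=d$ is a piece, then a nonempty relation is a comparison of one coordinate. This coordinate is monotone on both cells, so the relation is closed.

Let $c=d$ be a refined cell of a leaf. It contains no mixed set, so it is layered or co-layered. A nonempty relation then says, up to exchanging $p$ and $q$, either that the layer of $p$ precedes that of $q$, or that $p$ precedes $q$ in the same layer. The index of the layer is monotone in position, so both relations are closed.

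Finally, let $c\ne d$ share a part of a private strip. Take pairs $(a_i,b_i)\in c\times d$, for $i=1,2,3$, with $a_i$ below $b_i$ in level. Let $a$ and $b$ be the medians in position. There is no zigzag with $p$ in one of these cells and the other three points in the other. So the property of being below a fixed point of $d$ changes at most once along $c$. It therefore holds for $a$ exactly when it holds for at least two of the $a_i$. The same is true with the cells exchanged. Let $b^*$ be the one of the $b_i$ with median level. At least two of the $a_i$ are below $b^*$, and hence so is $a$. Then at least two of the $b_i$ are above $a$, and hence so is $b$. This proves the claim.

The claim contradicts the fact that $g(\tau_i)$ is large. So one leaf contains a homogeneous family of obstructions of the same kind with disjoint $2$-intervals. We index it by increasing level, and we may assume that each of its traces in position lies in one zone.

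Suppose that these obstructions are zigzags in which $p$ is apart from the other three points in position. Read positions in the direction in which the triples move. In one of the pairs $(q_1,q_2)$ and $(q_2,q_3)$, the first point is above $p$ and the second is below it. These pairs and the points $p$ form a pinned family, and we are done by Lemma~\ref{lem-pinned}.

A zigzag is neither layered nor co-layered. In all the other cases we therefore have mixed sets with disjoint spans on both axes. Reading the levels suitably, they form a direct sum. This contains a large direct sum of copies of $231$ or of $312$, and reversing both axes turns the latter into the former. A large direct sum of copies of $231$ contains a large direct sum of gates $13425$. After reversing all the directions of the frame if necessary, we have a gate family.

\subparagraph{Failures of the minimum give sources or folds.}
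If the frame is twisted or has a fold, we are done. Assume that neither holds. A \emph{clash} consists of four points $p_0,p_1,q_0,q_1$ of a leaf cell such that
\begin{itemize}
\item $p_0$ precedes $p_1$ in one zone, and $q_0$ precedes $q_1$ in one zone;
\item the positions of these two pairs have disjoint spans;
\item the levels satisfy $p_1<q_0<p_0<q_1$.
\end{itemize}
Its $3$-interval consists of these two spans and the span of the four levels.

Suppose that the maximum number of disjoint $3$-intervals of clashes is bounded. As before, add boundedly many cuts so that each clash has a span that does not fit in one strip. Also isolate the exceptional points from $(*)$. Order every remaining refined cell by the direction of its zone. For a piece, both zones give the same order. The relations within a piece, and between distinct cells sharing a part of a public strip, are now empty or are comparisons in one common order. So they are closed under minimum.

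It remains to consider cells $c,d$, possibly equal, that share a part of a private strip. By symmetry, take a relation in which the first point has the lower level. Closure can fail only for two pairs $(p_0,q_1)$ and $(p_1,q_0)$ of the relation, where $p_0$ precedes $p_1$ and $q_0$ precedes $q_1$. The positions of $\{p_0,p_1\}$ and of $\{q_0,q_1\}$ have disjoint spans. This is clear if $c\ne d$. If $c=d$, it holds because both pairs are ordered in the same way by position. Thus $(p_0,q_0)$ can violate the relation only by having $q_0$ below $p_0$. The four points would then form a clash whose spans all fit in single strips, which is impossible. So every block is min-closed, again contradicting the choice of $\tau_i$.

We obtain a homogeneous family of clashes in one leaf, with disjoint $3$-intervals and fixed zones, indexed by increasing level. If all four points travel together in position, each clash is an occurrence of $3124$ or $2431$, and we have a source family. Otherwise the two pairs are apart, and there are three cases.
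\begin{itemize}
\item If the pairs $p_0,p_1$ move with the direction of their zone, the triples $(p_0,p_1,q_0)$ form a pinned family.
\item If the pairs $q_0,q_1$ move against the direction of their zone, the triples $(q_1,q_0,p_0)$ form a pinned family.
\item If neither holds, the pairs $(p_0,q_0)$ form a fold of the second form.
\end{itemize}
In every case we have a witness.
\end{proof}

This completes the proof of Theorem~\ref{thm-hard}.

\subsection{Consequences}

The tame cases below are polynomial by Theorem~\ref{thm-algo}. We first make the criterion explicit for the most common entries.

\begin{corollary}\label{cor-explicit}
Let $\cM=\cM_K$ for a cyclic component $K$, and let each of its entries be sum-closed or skew-closed. Then $\Grid(\cM)$ is tame if every inner entry is $\Av(21)$ or $\Av(12)$ and at least one of the following holds.
\begin{itemize}
\item[(i)] Each leaf contains only layered, or only co-layered, permutations.
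\item[(ii)] The public strips can be directed so that all the inner entries are rising and, in every leaf, the sequence of levels read in the direction of the public strip avoids $3124$ and $2431$.
\end{itemize}
In all the other cases, \CPPM{$\Grid(\cM)$} is NP-complete.
\end{corollary}
\begin{proof}
Under the stated conditions, the closure arguments in Proposition~\ref{pro-structure} apply to the $\cM$-gridding itself. It is median-closed in case (i). It is min-closed in case (ii), because a clash within one zone is an occurrence of $3124$ or $2431$.

An infinite sum-closed or skew-closed class other than $\Av(21)$ and $\Av(12)$ contains a Fibonacci class. By Lemma~\ref{lem-inner}, we may thus assume that the inner entries are monotone and that both conditions fail. Since (i) fails, some leaf contains $\oplus231$, $\oplus312$, $\ominus213$ or $\ominus132$. This gives a gate family for one direction of its public strip.

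If no choice of directions makes all the inner entries rising, then some cycle has an odd number of decreasing entries. It gives a twisted frame on all the public strips, with one zone in each. Otherwise take a frame in which all the inner entries are rising. In both cases, reverse all the directions if needed to obtain the gate family. In the second case, the failure of (ii) gives a source in some leaf. Sums or skew sums of its copies give a source family, which can coexist with the gates even in the same leaf. Apply Lemma~\ref{lem-witness}.
\end{proof}

The examples in the introduction follow from this corollary. So does a classification of all the matrices with monotone and Fibonacci entries, since their acyclic components have bounded tree-width by~\cite{JOP20}. For these matrices, the problem is NP-complete if a cyclic component has an inner Fibonacci entry, and polynomial otherwise.

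\begin{corollary}\label{cor-decide}
Let $\cM=\cM_K$ for a cyclic component $K$ whose entries are given by finite lists of forbidden patterns. An algorithm can correctly report either that $\Grid(\cM)$ is tame or that \CPPM{$\Grid(\cM)$} is NP-complete.
\end{corollary}
\begin{proof}
Theorem~\ref{thm-HV} lets us test whether the inner entries are monotone-griddable. By Lemmas~\ref{lem-witness} and~\ref{lem-inner} and Proposition~\ref{pro-structure}, it remains to decide whether there is a witness.

A witness needs at most three terminals, and each arm uses at most one zone in each strip. After discarding unused zones, we have at most three zones per strip. Concatenating the rails, feeders and devices gives one homogeneous family, with tuple length bounded in terms of the size of $\cM$. There are finitely many types of three consecutive tuples, including their cells and directed zones. Each homogeneous type extends uniquely to any number of tuples, since transitivity and convexity involve only three points. The conditions on rails, feeders and devices can be read from this type. A forbidden pattern of length $b$ occurs in a cell of some extension exactly when it occurs in the extension with $b$ tuples. So all the candidates can be checked.
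\end{proof}

\section{Polynomial-time algorithm}

The following theorem and Theorem~\ref{thm-hard} together prove Theorem~\ref{thm-main}. As in~\cite{JOP21}, we enumerate griddings of both inputs. We never test membership in an entry of $\cM$, which might be undecidable.

\begin{theorem}\label{thm-algo}
Suppose that for every component $K$, the class $\Grid(\cM_K)$ is tame or has bounded tree-width. Then \CPPM{$\Grid(\cM)$} is solvable in polynomial time. In particular, \CPPM{$\cC$} is polynomial for every tame class $\cC$.
\end{theorem}
\begin{proof}
Let $w$ bound the tree-width in the components that are not tame. We first show that each $\tau\in\Grid(\cM)$ has a \emph{good} gridding with at most $C$ cuts, for a constant $C$. This means that each block is min-closed, or is median-closed, or has only subpermutations of tree-width at most $w$.

Start with an $\cM$-gridding. The finite entries contain boundedly many points, and we isolate them. For each tame component, add the cuts of a smallest tame gridding of the subpermutation in that component. Every block is now an isolated point or lies within one component. By Observation~\ref{obs-tame}, the gridding is good.

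The algorithm enumerates all the griddings of $\tau$ with at most $C$ cuts, and all the griddings of $\pi$ of the same dimensions. For each pair, it looks for an embedding that maps every cell into the corresponding cell. The pair is discarded if a nonempty cell of $\pi$ corresponds to an empty cell of $\tau$. The blocks of $\tau$ can then be treated independently, because the relative order of points in different blocks is determined by their cells.

For one block, the variables are the points of $\pi$ in its cells, and their domains are the corresponding cells of $\tau$. Each pair of variables must satisfy a relation $R(c,d,\Omega)$. There are boundedly many ways of ordering the cells, so we can test in polynomial time whether the block is min-closed or median-closed. If it is, we apply Theorem~\ref{thm-csp}.

Otherwise we test whether this part of $\pi$ has tree-width at most $w$, and we discard the pair of griddings if it does not. If it does, it suffices to impose the order constraints between points consecutive on one of the axes. We solve the resulting instance by dynamic programming on a tree decomposition, as in~\cite{AR,BKM}.

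The algorithm accepts if all the blocks succeed for some pair of griddings. It runs in polynomial time, and it accepts only when there is an embedding. Conversely, given an embedding, a good gridding of $\tau$ induces a gridding of $\pi$, and all the blocks succeed for that pair.
\end{proof}

\section{Open problems}

An acyclic component can have unbounded tree-width even when all its entries have bounded tree-width~\cite{JOP20}. Our construction needs a cycle to wind around, so it does not apply directly to such components.

\begin{problem}
Is \CPPM{$\Grid(\cM)$} always polynomial or NP-complete when the strip graph is a forest and all the entries have bounded tree-width?
\end{problem}

The exponent in Theorem~\ref{thm-algo} depends on the number of cuts, because we try all the griddings of the pattern.

\begin{problem}
Is PPM fixed-parameter tractable when the text comes with a tame gridding and the parameter is the number of its cuts?
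\end{problem}

\begin{thebibliography}{99}

\bibitem{AR} S.~Ahal and Y.~Rabinovich. On complexity of the subpattern problem. \emph{SIAM J. Discrete Math.} 22 (2008), 629--649.

\bibitem{ALLV} M.~Albert, M.-L.~Lackner, M.~Lackner and V.~Vatter. The complexity of pattern matching for 321-avoiding and skew-merged permutations. \emph{Discrete Math. Theor. Comput. Sci.} 18(2) (2016).

\bibitem{Alon} N.~Alon. Piercing $d$-intervals. \emph{Discrete Comput. Geom.} 19 (1998), 333--334.

\bibitem{BKM} B.~A.~Berendsohn, L.~Kozma and D.~Marx. Finding and counting permutations via CSPs. \emph{Algorithmica} 83 (2021), 2552--2577.

\bibitem{dBK} M.~de Berg and A.~Khosravi. Optimal binary space partitions for segments in the plane. \emph{Internat. J. Comput. Geom. Appl.} 22 (2012), 187--205.

\bibitem{BBL} P.~Bose, J.~F.~Buss and A.~Lubiw. Pattern matching for permutations. \emph{Inform. Process. Lett.} 65 (1998), 277--283.

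\bibitem{GM} S.~Guillemot and D.~Marx. Finding small patterns in permutations in linear time. In \emph{Proc. SODA 2014}, 82--101.

\bibitem{GV} S.~Guillemot and S.~Vialette. Pattern matching for 321-avoiding permutations. In \emph{Proc. ISAAC 2009}, 1064--1073.

\bibitem{HV} S.~Huczynska and V.~Vatter. Grid classes and the Fibonacci dichotomy for restricted permutations. \emph{Electron. J. Combin.} 13 (2006), R54.

\bibitem{JCC} P.~Jeavons, D.~Cohen and M.~C.~Cooper. Constraints, consistency and closure. \emph{Artificial Intelligence} 101 (1998), 251--265.

\bibitem{JC} P.~Jeavons and M.~C.~Cooper. Tractable constraints on ordered domains. \emph{Artificial Intelligence} 79 (1995), 327--339.

\bibitem{JK} V.~Jelínek and J.~Kynčl. Hardness of permutation pattern matching. In \emph{Proc. SODA 2017}, 378--396.

\bibitem{JOP20} V.~Jelínek, M.~Opler and J.~Pekárek. A complexity dichotomy for permutation pattern matching on grid classes. In \emph{Proc. MFCS 2020}. arXiv:2008.04593.

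\bibitem{JOP21} V.~Jelínek, M.~Opler and J.~Pekárek. Griddings of permutations and hardness of pattern matching. In \emph{Proc. MFCS 2021}. arXiv:2107.10897.

\bibitem{JLVW} P.~Jonsson, V.~Lagerkvist, J.~M.~de Vlas and M.~Wahlström. Going beyond twin-width? CSPs with unbounded domain and few variables. arXiv:2508.16389, 2025.

\bibitem{Schaefer} T.~J.~Schaefer. The complexity of satisfiability problems. In \emph{Proc. STOC 1978}, 216--226.

\bibitem{Vatter} V.~Vatter. Small permutation classes. \emph{Proc. London Math. Soc.} 103 (2011), 879--921.

\end{thebibliography}
\end{document}
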